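\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\bf Optimal projection and covering estimates for the $L_q$-centroid bodies of an isotropic log-concave measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be an isotropic log-concave measure on $\R^n$. We show that a random projection of codimension $k$ of the centroid body $Z_q(\mu)$ contains a Euclidean ball of radius $c\min\{\sqrt{kq/n},\sqrt{k/\log(en/k)}\}$, for all $q\ge2$ simultaneously. We also show that
$\log N(\sqrt qB_2^n,tZ_q(\mu))\le C(q/t^2)\log(ent^2/q)$ for $2\le q\le n$ and $t\ge C$. In particular, $\exp(Cq\log(en/q))$ translates of $CZ_q(\mu)$ cover $\sqrt qB_2^n$. Both estimates are optimal. The proofs compare a Gaussian vector with a sum of independent samples from $\mu$, using the recent solution of the Kannan--Lov\'asz--Simonovits conjecture.
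\end{abstract}

\section{Introduction}

Let $\mu$ be a log-concave probability measure on $\R^n$ which is isotropic, that is, centered with identity covariance matrix. For $q\ge1$, its $L_q$-centroid body $Z_q(\mu)$ is the symmetric convex body with support function
\begin{equation}
h_{Z_q(\mu)}(y)=\left(\int_{\R^n}|\langle x,y\rangle|^q\,d\mu(x)\right)^{1/q}.
\end{equation}
These bodies have been a basic tool in the study of isotropic measures since the work of Paouris \cite{Pa}. For the Gaussian measure, $Z_q$ is a Euclidean ball of radius of order $\sqrt q$. In general $Z_q(\mu)$ may have bounded width in some directions, and one would like to know how much of the ball $\sqrt qB_2^n$ it can miss.

Giannopoulos, Stavrakakis, Tsolomitis and Vritsiou \cite{GSTV} studied this question through projections and covering numbers. Their main theorem states that, for $1\le\alpha<2$ and $q\le\sqrt{\varepsilon n}$, some projection of $Z_q(\mu)$ of codimension at most $\varepsilon n$ contains a ball of radius $c(2-\alpha)\varepsilon^{\frac12+\frac2\alpha}\sqrt q$. Giannopoulos and E.~Milman \cite{GM} improved the dependence on $\varepsilon$. Together with the slicing theorem of Klartag and Lehec \cite{KL1}, their result gives the radius
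\begin{equation}\label{eq:GM}
\frac{c\,\varepsilon}{\log(e/\varepsilon)}\sqrt{\min\{q,\varepsilon n\}}.
\end{equation}
Our first result gives the correct order for all values of the parameters. For $1\le k\le n-1$ and $q\ge2$ set
\begin{equation}
\rho(n,k,q)=\max\left\{1,\ \min\left\{\sqrt{\frac{kq}{n}},\ \sqrt{\frac{k}{\log(en/k)}}\right\}\right\}.
\end{equation}
Throughout, $\mu_\infty$ denotes the uniform measure on the cube $[-\sqrt3,\sqrt3]^n$, which is isotropic.

\begin{theorem}\label{th:proj}
Let $\mu$ be an isotropic log-concave measure on $\R^n$ and let $1\le k\le n-1$. With probability at least $1-e^{-ck}$, a random subspace $F\in G_{n,n-k}$ satisfies
\begin{equation}\label{eq:proj}
P_F\bigl(Z_q(\mu)\bigr)\supseteq c\,\rho(n,k,q)\,B_F\qquad\text{for all }q\ge2.
\end{equation}
On the other hand, for every $q\ge2$ and every $F\in G_{n,n-k}$, the inradius of $P_F(Z_q(\mu_\infty))$ is at most $C\rho(n,k,q)$. Here $c,C>0$ are absolute constants.
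\end{theorem}

For $k=\varepsilon n$ the radius is at least $c\sqrt{\varepsilon q}$ in the whole range $2\le q\le n/\log(e/\varepsilon)$. The theorem is proved in Section 5.

The second problem considered in \cite{GSTV} is to bound $\log N(\sqrt qB_2^n,tZ_q(\mu))$. The estimate obtained there is $nt^{-2\alpha/(\alpha+4)}$, up to logarithmic factors and in a restricted range of $q$ and $t$. As far as we know, no bound of smaller order than $n$ was available for bounded $t$ and large $q$. The dual Sudakov inequality, for example, cannot give less than $cn/t^2$. In Section 6 we show that the true order depends on the dimension only through a logarithm.

\begin{theorem}\label{th:cov}
Let $\mu$ be an isotropic log-concave measure on $\R^n$ and let $2\le q\le n$. For every $t\ge C_0$,
\begin{equation}\label{eq:cov}
\max\Bigl\{\log N\bigl(\sqrt qB_2^n,tZ_q(\mu)\bigr),\ \log N\bigl(\sqrt qZ_q^\circ(\mu),tB_2^n\bigr)\Bigr\}
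\le C\,\frac{q}{t^2}\log\frac{ent^2}{q}.
\end{equation}
On the other hand, for $1\le t\le c\sqrt q$,
\begin{equation}\label{eq:covlow}
\log N\bigl(\sqrt qB_2^n,tZ_q(\mu_\infty)\bigr)\ge c\,\frac{q}{t^2}\log\frac{ent^2}{q}.
\end{equation}
Here $c,C,C_0>0$ are absolute constants.
\end{theorem}

Both covering numbers equal $1$ when $t\ge\sqrt q$. Some threshold $C_0$ is necessary, since for $q=2$ and $t=1$ they are at least $2^{n/2}$. One consequence of Theorem \ref{th:cov} is that every linear functional has $q$-th moment of at least Gaussian size, unless its direction is close to one of $\exp(Cq\log(en/q))$ exceptional lines (Corollary \ref{cor:lines}). For other recent results on Gaussian moment growth of marginals see \cite{LM} and \cite{GPT}.

The same argument gives the optimal bound for the mean norm $M(Z_q(\mu))=\int_{S^{n-1}}\|\theta\|_{Z_q(\mu)}\,d\sigma(\theta)$, which was estimated in \cite{GSTV} and \cite{GM}.

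\begin{theorem}\label{th:M}
Let $\mu$ be an isotropic log-concave measure on $\R^n$, $n\ge2$. For every $q\ge2$,
\begin{equation}\label{eq:M}
M\bigl(Z_q(\mu)\bigr)\le C\max\left\{\frac1{\sqrt q},\ \sqrt{\frac{\log n}{n}}\right\}.
\end{equation}
\end{theorem}

We claim less novelty for this statement. Its limiting case, the bound $M(K)\le C\sqrt{\log n/n}/L_K$ for isotropic convex bodies, is due to Bizeul and Klartag \cite{BK}, in combination with the third moment bound recorded by Letwin \cite{Le}; see \cite{Bi}. A proof through centroid bodies, with an extra factor $\sqrt{\log n}$, was given by Brazitikos and Pandis \cite{BP}.

Theorem \ref{th:proj} also has a version for convex bodies, in which no symmetry is assumed.

\begin{theorem}\label{th:body}
Let $K$ be an isotropic convex body in $\R^n$ and let $1\le k\le n-1$. With probability at least $1-e^{-ck}$, a random subspace $F\in G_{n,n-k}$ satisfies
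\begin{equation}
P_F(K)\supseteq c\,L_K\sqrt{\frac{k}{\log(en/k)}}\;B_F.
\end{equation}
\end{theorem}

Paouris and Pathak \cite{PP} recently obtained optimal Gelfand numbers and covering numbers for convex bodies in a different position, namely Bobkov's maximal Gaussian measure position. The point of Theorem \ref{th:body} is that this bound on projections holds in the isotropic position as well.

All four theorems come from one inequality, proved in Section 4. If $X_1,\dots,X_m$ are independent with law $\mu$, $G$ is a standard Gaussian vector and $T\subseteq RB_2^n$, then
\begin{equation}\label{eq:intro}
\E\sup_{y\in T}\langle G,y\rangle\le\frac{C}{\sqrt m}\,\E\sup_{y\in T}\langle X_1+\dots+X_m,y\rangle+R\sqrt n\,e^{-cm}.
\end{equation}
The use of stochastic localization to compare a single log-concave vector with $G$ is due to Eldan and Lehec \cite{EL} and, in the direction needed here, to Bizeul and Klartag \cite{BK}. A comparison with an additive Euclidean error term, and its application to truncated bodies, appear in \cite{PP}. With a single vector a logarithmic factor is unavoidable, and that factor prevents one from reaching bounded $t$ in Theorem \ref{th:cov}. We remove it by taking a sum. Adding up the martingales associated with independent copies is an idea of Eldan, Mikulincer and Zhai \cite{EMZ} from the setting of the central limit theorem; see also \cite{Ma}. For a finite set $T\subseteq Z_q^\circ(\mu)$, a union bound shows that the expectation on the right of \eqref{eq:intro} is at most $C(m+q^{-1}\log\#T)$. The number of copies can then be adapted to the entropy of $T$.

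The one deep external input is the dimension-free Poincar\'e inequality for isotropic log-concave measures (Theorem \ref{th:KLS}). It is used once, to bound the constant $\vartheta$ in Theorem \ref{th:comp}.

\section{Notation and preliminaries}

We write $\|\cdot\|_2$, $B_2^n$ and $S^{n-1}$ for the Euclidean norm, ball and sphere, and $\sigma$ for the uniform probability measure on $S^{n-1}$. Random subspaces are distributed according to the Haar measure on the Grassmannian $G_{n,d}$. For a subspace $F$, $P_F$ is the orthogonal projection onto $F$ and $B_F=B_2^n\cap F$. The letters $c,C,C_1,\dots$ stand for positive absolute constants, and $c,C$ may change from line to line. Symmetric matrices are ordered as quadratic forms, and $H_+$ is the positive part of $H$.

\medskip\noindent\textbf{Convex bodies.}
For a nonempty bounded set $T\subset\R^n$ put
\[
h_T(x)=\sup_{y\in T}\langle x,y\rangle,\qquad R(T)=\sup_{y\in T}\|y\|_2,\qquad \ell(T)=\E\,h_T(G),
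\]
where $G$ is a standard Gaussian vector. The function $h_T$ is convex, positively homogeneous and $R(T)$-Lipschitz. If $A$ is a convex body with the origin in its interior and $A^\circ$ is its polar, then $\ell(A^\circ)=M(A)\,\E\|G\|_2$, and
\begin{equation}\label{eq:polar}
P_F(A)\supseteq rB_F\quad\Longleftrightarrow\quad R(A^\circ\cap F)\le1/r.
\end{equation}
The covering number $N(A,B)$ is the least number of translates of $B$ needed to cover $A$. A set is $r$-separated if the Euclidean distance between any two of its points exceeds $r$.

We use four classical results. For the first two see \cite{AGM}.

\begin{itemize}
\item \emph{The low $M^*$-estimate.} If $D$ is a symmetric convex body and $1\le k\le n-1$, then with probability at least $1-e^{-ck}$ a random $F\in G_{n,n-k}$ satisfies
\begin{equation}\label{eq:lowM}
R(D\cap F)\le C\ell(D)/\sqrt k.
\end{equation}
\item \emph{Sudakov's inequality.} If $T$ is finite and $r$-separated, then
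\begin{equation}\label{eq:sud}
\ell(T)\ge c\,r\sqrt{\log\#T}.
\end{equation}
\item \emph{Duality of entropy} \cite{AMS}. There are absolute constants $a,b\ge1$ such that every symmetric convex body $A$ satisfies
\begin{equation}\label{eq:dual}
\log N(B_2^n,aA)\le b\log N(A^\circ,B_2^n).
\end{equation}
\item \emph{The Garnaev--Gluskin bound} \cite{GG}. For $1\le k\le n-1$, every $F\in G_{n,n-k}$ contains a unit vector $\theta$ with
\begin{equation}\label{eq:GG}
\|\theta\|_1\le C\max\bigl\{1,\sqrt{k/\log(en/k)}\bigr\}.
\end{equation}
\end{itemize}

\noindent\textbf{Log-concave probability measures.}
A convex body $K$ of volume $1$ is isotropic, with isotropic constant $L_K$, if the uniform probability measure on $K/L_K$ is isotropic. The Poincar\'e constant of $\mu$ is the least $\vartheta$ such that
\[
\Var_\mu(g)\le\vartheta\int\|\nabla g\|_2^2\,d\mu
\]
for all Lipschitz functions $g$. The following statement is the Kannan--Lov\'asz--Simonovits conjecture. It was proved in 2026 by Bizeul, Klartag and Lehec \cite{BKL}, by Song and Zhang, and by Balasubramanian and Kasiviswanathan \cite{BaKa}.

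\begin{theorem}[\cite{BKL}, \cite{BaKa}]\label{th:KLS}
The Poincar\'e constant of every isotropic log-concave measure, in every dimension, is bounded by an absolute constant.
\end{theorem}

We also need Eldan's stochastic localization \cite{El}, in the form of Lee and Vempala \cite{LV}. An exposition of the facts below is in \cite{KL2}. Let $X$ have an isotropic log-concave law $\mu$, let $(B_s)$ be an independent standard Brownian motion, and put $Y_s=sX+B_s$. The conditional law of $X$ given $(Y_u)_{u\le s}$ is $\mu_{s,Y_s}$, where $\mu_{s,y}$ is the probability measure proportional to
\[
\exp\bigl(\langle y,x\rangle-s\|x\|_2^2/2\bigr)\,d\mu(x).
\]
By the Brascamp--Lieb inequality, $\operatorname{Cov}(\mu_{s,y})\le I/s$ for all $s>0$ and all $y$. Let $a_s$ and $A_s$ be the barycenter and the covariance matrix of $\mu_{s,Y_s}$. Then $(a_s)$ is a centered martingale, and there is a standard Brownian motion $(W_s)$ in the filtration of $(Y_s)$ such that
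\begin{equation}\label{eq:loc}
da_s=A_s\,dW_s,\qquad 0\le A_s\le I/s.
\end{equation}

\section{$L_q$-centroid bodies: basic facts}

From now on $\mu$ is an isotropic log-concave measure on $\R^n$, $X$ has law $\mu$, and $S_m=X_1+\dots+X_m$ is a sum of $m$ independent copies of $X$. Isotropy means that $Z_2(\mu)=B_2^n$. H\"older's inequality and Borell's lemma (see \cite{BGVV}) give
\begin{equation}\label{eq:incl}
B_2^n\subseteq Z_q(\mu)\subseteq Z_p(\mu)\subseteq C_1\frac pq\,Z_q(\mu)\qquad(2\le q\le p),
\end{equation}
where $C_1\ge1$. The next lemma rests on the well-known relation between $Z_q^\circ(\mu)$ and the level sets of the logarithmic Laplace transform (see \cite{KM}).

\begin{lemma}\label{lem:max}
Let $q\ge2$ and let $T$ be a nonempty finite subset of $Z_q^\circ(\mu)$. For every $m\ge1$,
\[
\E\,h_T(S_m)\le2eC_1\left(m+\frac{\log\#T}{q}\right).
\]
\end{lemma}

\begin{proof}
Set $\lambda=q/(2eC_1)$ and let $y\in T$. The $L_p$-norm of $\langle X,y\rangle$ is at most $1$ for $p\le q$, and at most $C_1p/q$ for $p>q$ by \eqref{eq:incl}. Since $p!\ge(p/e)^p$,
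\[
\E e^{\lambda\langle X,y\rangle}\le\sum_{0\le p\le q}\frac{\lambda^p}{p!}+\sum_{p>q}\left(\frac{eC_1\lambda}{q}\right)^p\le e^{q/2}+1\le e^q.
\]
By Jensen's inequality and independence,
\[
\lambda\,\E h_T(S_m)\le\log\sum_{y\in T}\bigl(\E e^{\lambda\langle X,y\rangle}\bigr)^m\le\log\#T+mq.\qedhere
\]
\end{proof}

For the cube, the triangle inequality and Khintchine's inequality give
\begin{equation}\label{eq:cube}
h_{Z_q(\mu_\infty)}(y)\le\min\bigl\{\sqrt3\,\|y\|_1,\ C\sqrt q\,\|y\|_2\bigr\}.
\end{equation}

\section{Gaussian width and sums of independent copies}

In this section we prove the following precise form of \eqref{eq:intro} and apply it to subsets of $Z_q^\circ(\mu)$.

\begin{theorem}\label{th:comp}
Let $\mu$ be an isotropic log-concave measure on $\R^n$ with Poincar\'e constant $\vartheta$. For every nonempty bounded $T\subset\R^n$ and every integer $m\ge1$,
\begin{equation}\label{eq:comp}
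\ell(T)\le\sqrt{\frac{32\vartheta}{m}}\;\E\,h_T(S_m)+R(T)\sqrt n\,\exp\left(-\frac{m}{64\vartheta}\right).
\end{equation}
\end{theorem}

We need three lemmas. The first is a form of the known fact that a Poincar\'e inequality forces localization to conserve variance (compare \cite{KL2}). We include the proof.

\begin{lemma}\label{lem:mean}
For every $s>0$ we have $\E A_s\ge(1+\vartheta s)^{-1}I$.
\end{lemma}

\begin{proof}
Fix $v\in S^{n-1}$ and let $f(y)=\int\langle x,v\rangle\,d\mu_{s,y}(x)$, so that $f(Y_s)=\E[\langle X,v\rangle\mid Y_s]$. Since $\nabla f(y)=\operatorname{Cov}(\mu_{s,y})v$, the function $f$ is Lipschitz. So is
\[
g(x)=\E f(sx+\sqrt s\,G)=\E[f(Y_s)\mid X=x].
\]
Gaussian integration by parts gives $\nabla g(x)=\sqrt s\,\E[f(sx+\sqrt s\,G)\,G]$. Hence, by Bessel's inequality,
\[
\|\nabla g(x)\|_2^2\le s\Var f(sx+\sqrt s\,G).
\]
Put $\beta=\Var f(Y_s)$ and $\gamma=\Var g(X)$. The average of $\Var f(sx+\sqrt s\,G)$ with respect to $\mu$ is $\beta-\gamma$. The Poincar\'e inequality therefore gives $\gamma\le\vartheta s(\beta-\gamma)$. Both $f(Y_s)$ and $g(X)$ have mean zero, so
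\[
\beta=\E[f(Y_s)\langle X,v\rangle]=\E[g(X)\langle X,v\rangle]\le\sqrt\gamma.
\]
Thus $\beta^2\le\gamma\le\beta\,\vartheta s/(1+\vartheta s)$, and $\E\langle A_sv,v\rangle=1-\beta\ge(1+\vartheta s)^{-1}$.
\end{proof}

The second lemma uses the matrix Laplace transform method of Ahlswede and Winter \cite{AW}.

\begin{lemma}\label{lem:chernoff}
Let $A^{(1)},\dots,A^{(m)}$ be independent random symmetric $n\times n$ matrices with $0\le A^{(j)}\le bI$ and $\E A^{(j)}\ge\frac12I$. Then $H=\sum_j(A^{(j)})^2$ satisfies
\[
\E\Tr\left(\frac m{16}I-H\right)_+\le\frac{mn}{16}\exp\left(-\frac m{16b}\right).
\]
\end{lemma}

\begin{proof}
We have $e^{-x}\le1-(1-e^{-1})x\le1-\frac58x$ on $[0,1]$. Hence
\[
\E\exp(-A^{(j)}/b)\le\left(1-\frac5{16b}\right)I\le e^{-5/(16b)}I.
\]
Let $Q=\sum_jA^{(j)}$. Using the Golden--Thompson inequality $\Tr e^{U+V}\le\Tr(e^Ue^V)$ and independence to remove the summands one at a time, we get $\E\Tr e^{-Q/b}\le ne^{-5m/(16b)}$. If $d$ is the number of eigenvalues of $Q$ smaller than $m/4$, it follows that
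\[
\E d\le e^{m/(4b)}\,\E\Tr e^{-Q/b}\le ne^{-m/(16b)}.
\]
For $v$ in the span of the other $n-d$ eigenvectors of $Q$, the Cauchy--Schwarz inequality gives
\[
\langle Hv,v\rangle=\sum_j\|A^{(j)}v\|_2^2\ge\frac1m\|Qv\|_2^2\ge\frac m{16}\|v\|_2^2.
\]
By the min-max principle, $H$ has at most $d$ eigenvalues smaller than $m/16$. As $H\ge0$, we get $\Tr(\frac m{16}I-H)_+\le md/16$.
\end{proof}

The third lemma is the classical martingale comparison principle, which is also used in \cite{BK} and \cite{PP}.

\begin{lemma}\label{lem:mart}
Let $(V_s)_{s_0\le s\le s_1}$ be a continuous centered martingale in $\R^n$ whose matrix quadratic variation satisfies $d[V]_s=\Gamma_s\,ds$. Assume that $\Gamma_s$ is uniformly bounded and $\Gamma_s\ge\kappa^2I$. Then every convex Lipschitz function $\varphi$ satisfies
\[
\E\varphi(V_{s_1})\ge\E\varphi\bigl(\kappa\sqrt{s_1-s_0}\;G\bigr).
\]
\end{lemma}

\begin{proof}
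After convolving with a narrow Gaussian density, we may assume that $\varphi$ is smooth with bounded first and second derivatives. The function $u(s,x)=\E\varphi(x+\kappa\sqrt{s_1-s}\,G)$ is convex in $x$ and solves $\partial_su+\frac{\kappa^2}2\Delta u=0$. By It\^o's formula,
\[
\E\varphi(V_{s_1})-\E u(s_0,V_{s_0})=\frac12\,\E\int_{s_0}^{s_1}\Tr\bigl((\Gamma_s-\kappa^2I)\nabla^2u(s,V_s)\bigr)\,ds\ge0.
\]
Finally, $\E u(s_0,V_{s_0})\ge u(s_0,0)$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Localize $X_1,\dots,X_m$ independently, and denote the resulting processes by $a^{(j)}_s$ and $A^{(j)}_s$. Put
\[
s_0=\frac1{2\vartheta},\qquad s_1=\frac1\vartheta,\qquad\kappa^2=\frac m{16},\qquad U_s=\sum_{j=1}^ma_s^{(j)}.
\]
In the joint filtration, $U$ is a centered martingale with $d[U]_s=H_s\,ds$, where $H_s=\sum_j(A_s^{(j)})^2$. Moreover, $U_{s_1}$ is a conditional expectation of $S_m$, so
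\begin{equation}\label{eq:jensen}
\E h_T(U_{s_1})\le\E h_T(S_m).
\end{equation}
For $s\in[s_0,s_1]$ we have $0\le A_s^{(j)}\le2\vartheta I$ by \eqref{eq:loc}, and $\E A_s^{(j)}\ge\frac12I$ by Lemma \ref{lem:mean}. Lemma \ref{lem:chernoff} gives
\begin{equation}\label{eq:defect}
\E\Tr(\kappa^2I-H_s)_+\le\kappa^2ne^{-m/(32\vartheta)}.
\end{equation}

Let $W'$ be a Brownian motion independent of everything else, and define
\[
U'_s=\int_{s_0}^s(\kappa^2I-H_u)_+^{1/2}\,dW'_u\qquad(s_0\le s\le s_1).
\]
The martingale $V=U+U'$ satisfies the assumptions of Lemma \ref{lem:mart}, with $\Gamma_s=H_s+(\kappa^2I-H_s)_+\ge\kappa^2I$. Write $\tau=\kappa\sqrt{s_1-s_0}=\sqrt{m/(32\vartheta)}$. By It\^o's isometry and \eqref{eq:defect},
\[
\E\|U'_{s_1}\|_2^2\le\tau^2ne^{-m/(32\vartheta)}.
\]
Applying Lemma \ref{lem:mart} to $\varphi=h_T$ and using \eqref{eq:jensen}, we obtain
\[
\tau\ell(T)\le\E h_T(U_{s_1})+R(T)\,\E\|U'_{s_1}\|_2\le\E h_T(S_m)+\tau R(T)\sqrt n\,e^{-m/(64\vartheta)}.
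\]
Dividing by $\tau$ gives \eqref{eq:comp}.
\end{proof}

By Theorem \ref{th:KLS}, there is an absolute constant $C_2\ge1$ with $64\vartheta\le C_2$. Since $R\sqrt n\le e+nR^2$, Theorem \ref{th:comp} implies that, for $T\subseteq RB_2^n$,
\begin{equation}\label{eq:work}
\ell(T)\le\frac C{\sqrt m}\,\E h_T(S_m)+1\qquad\text{whenever }m\ge C_2\log(e+nR^2).
\end{equation}
The next proposition is the main estimate of the paper. Its first term carries no logarithmic factor in the dimension.

\begin{proposition}\label{prop:finite}
Let $q\ge2$ and $R>0$. Every nonempty finite set $T\subseteq Z_q^\circ(\mu)\cap RB_2^n$ satisfies
\begin{equation}\label{eq:finite}
\ell(T)\le C\sqrt{\frac{\log\#T}{q}}+C\sqrt{\log(e+nR^2)}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $m=\lceil q^{-1}\log\#T+C_2\log(e+nR^2)\rceil$. Lemma \ref{lem:max} gives $\E h_T(S_m)\le4eC_1m$. Then \eqref{eq:work} gives $\ell(T)\le C\sqrt m+1$.
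\end{proof}

\begin{corollary}\label{cor:trunc}
For every $q\ge2$ and $R>0$,
\begin{equation}\label{eq:trunc}
\ell\bigl(Z_q^\circ(\mu)\cap RB_2^n\bigr)\le C\sqrt{n/q}+C\sqrt{\log(e+nR^2)}.
\end{equation}
\end{corollary}

\begin{proof}
The symmetric convex body $D=Z_q^\circ(\mu)\cap RB_2^n$ has a subset $T$ with $\#T\le5^n$ and $D\subseteq T+\frac12D$. Then $\ell(D)\le\ell(T)+\frac12\ell(D)$, and we apply Proposition \ref{prop:finite} to $T$.
\end{proof}

\section{Projections of $L_q$-centroid bodies}

We pass from widths of truncations to radii of sections by the usual localized application of the low $M^*$-estimate.

\begin{lemma}\label{lem:sections}
Let $D$ be a convex body with the origin in its interior and let $\eta\ge0$. Assume that
\[
\ell(D\cap RB_2^n)\le C_3\bigl(\sqrt\eta+\sqrt{\log(e+nR^2)}\bigr)\qquad\text{for all }R>0.
\]
Then, for $1\le k\le n-1$, with probability at least $1-e^{-ck}$ a random $F\in G_{n,n-k}$ satisfies
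\[
R(D\cap F)\le C_4\sqrt{\frac{\eta+\log(en/k)}{k}},
\]
where $C_4$ depends only on $C_3$.
\end{lemma}

\begin{proof}
Put $\beta=\eta+\log(en/k)\ge1$ and $R=C_4\sqrt{\beta/k}$, with $C_4\ge1$ to be chosen. Then $e+nR^2\le2C_4^2\beta\cdot en/k$, and so
\[
\log(e+nR^2)\le\beta\bigl(2+\log(2C_4^2)\bigr).
\]
Let $D_R=D\cap RB_2^n$. Since $0\in D_R$, the convex hull of $D_R\cup(-D_R)$ has Gaussian width at most $2\ell(D_R)$. We apply \eqref{eq:lowM} to this hull. With the required probability,
\[
R(D_R\cap F)\le2CC_3\Bigl(1+\sqrt{2+\log(2C_4^2)}\Bigr)\sqrt{\beta/k}.
\]
The right-hand side is smaller than $R$ if $C_4$ is large enough. In that case $D\cap F$ contains no point of norm $R$. By convexity it contains no point of larger norm either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proj}]
First fix $q\ge2$. By Corollary \ref{cor:trunc}, Lemma \ref{lem:sections} applies to $D=Z_q^\circ(\mu)$ with $\eta=n/q$. We also have $Z_q(\mu)\supseteq B_2^n$. In view of \eqref{eq:polar}, the inclusion in \eqref{eq:proj} holds for this $q$ with probability at least $1-e^{-ck}$.

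Next we treat all $q$ at once. If $k$ is below an absolute constant $k_0\ge2$, then $\rho(n,k,q)\le\sqrt{k_0}$, and the claim follows from $Z_q(\mu)\supseteq B_2^n$. Let $k\ge k_0$, $J=\lceil\log_2k\rceil$ and $q_j=2^jn/k$ for $1\le j\le J$. The inclusion holds for all of $q_1,\dots,q_J$ with probability at least $1-Je^{-ck}$, which exceeds $1-e^{-ck/2}$ if $k_0$ is large enough. Now observe that:
\begin{itemize}
\item if $q\le q_1$, then $\rho(n,k,q)\le\sqrt2$;
\item if $q_j\le q\le q_{j+1}$, then $\rho(n,k,q)\le\sqrt2\,\rho(n,k,q_j)$;
\item if $q\ge q_J$, then $\rho(n,k,q)=\rho(n,k,q_J)$, because $q_J\ge n$.
\end{itemize}
Since $Z_q(\mu)$ increases with $q$, this proves \eqref{eq:proj}.

For the second assertion, let $F\in G_{n,n-k}$ and write $h=h_{Z_q(\mu_\infty)}$. The inradius of $P_F(Z_q(\mu_\infty))$ is $r=\min\{h(\theta):\theta\in S^{n-1}\cap F\}$. From \eqref{eq:GG} and \eqref{eq:cube},
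\begin{equation}\label{eq:r1}
r\le C\max\bigl\{1,\sqrt{k/\log(en/k)}\bigr\}.
\end{equation}
We claim that also
\begin{equation}\label{eq:r2}
r\le C\max\bigl\{1,\sqrt{kq/n}\bigr\}.
\end{equation}
For $k>n/2$ this follows from $h(\theta)\le C\sqrt q$. Let $k\le n/2$. The standard basis satisfies $\sum_i\|P_{F^\perp}e_i\|_2^2=k$, so $\|P_{F^\perp}e_i\|_2^2\le k/n$ for some $i$. Then $\|P_Fe_i\|_2\ge1/\sqrt2$, while \eqref{eq:cube} gives
\[
h(P_Fe_i)\le h(e_i)+h(P_{F^\perp}e_i)\le\sqrt3+C\sqrt{kq/n}.
\]
This proves \eqref{eq:r2}. Together, \eqref{eq:r1} and \eqref{eq:r2} give $r\le C\rho(n,k,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:body}]
Let $\mu$ be the uniform probability measure on $K/L_K$, and let $D=(K/L_K)^\circ$. Almost surely $\langle X_j,y\rangle\le1$ for all $y\in D$, so $h_D(S_m)\le m$. Using \eqref{eq:work} with $m=\lceil C_2\log(e+nR^2)\rceil$, we get
\[
\ell(D\cap RB_2^n)\le C\sqrt{\log(e+nR^2)}\qquad\text{for all }R>0.
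\]
The result follows from Lemma \ref{lem:sections} with $\eta=0$ and from \eqref{eq:polar}.
\end{proof}

By \eqref{eq:GG}, Theorem \ref{th:body} is optimal for the cube whenever $k\ge\log(en)$.

\section{Covering numbers}

Sudakov's inequality and the first term of \eqref{eq:finite} have the same dependence on $\#T$. At scales larger than $C/\sqrt q$ this term can therefore be absorbed. Set
\[
\psi(r)=\frac{\log(e+nr^2)}{r^2}.
\]

\begin{lemma}\label{lem:local}
Let $q\ge2$ and $r\ge C_5/\sqrt q$, where $C_5\ge1$ is a suitable absolute constant. Every nonempty $(r/2)$-separated set $T\subseteq Z_q^\circ(\mu)\cap rB_2^n$ satisfies $\log\#T\le C\psi(r)$.
\end{lemma}

\begin{proof}
The set $T$ is bounded and separated, hence finite. By \eqref{eq:sud} and Proposition \ref{prop:finite},
\[
\frac{cr}2\sqrt{\log\#T}\le\frac C{\sqrt q}\sqrt{\log\#T}+C\sqrt{\log(e+nr^2)}.
\]
If $C_5\ge4C/c$, the first term on the right is at most half of the left-hand side.
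\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cov}]
Let $P(r)$ be the largest cardinality of an $r$-separated subset of $Z_q^\circ(\mu)$. We first show that
\begin{equation}\label{eq:step}
\log P(r)\le\log P(2r)+C\psi(r)\qquad\text{for }r\ge C_5/\sqrt q.
\end{equation}
Let $\mathcal U$ be an $r$-separated subset of $Z_q^\circ(\mu)$, and let $\mathcal V$ be a $2r$-separated subset of cardinality $P(2r)$. By maximality, the balls $v+2rB_2^n$, $v\in\mathcal V$, cover $Z_q^\circ(\mu)$. For $v\in\mathcal V$, the set
\[
T_v=\Bigl\{\frac{u-v}2:\ u\in\mathcal U,\ \|u-v\|_2\le2r\Bigr\}
\]
is $(r/2)$-separated. It lies in $Z_q^\circ(\mu)\cap rB_2^n$, because $Z_q^\circ(\mu)$ is convex and symmetric. Lemma \ref{lem:local} gives $\#T_v\le e^{C\psi(r)}$, and \eqref{eq:step} follows from $\#\mathcal U\le\sum_v\#T_v$.

Since $Z_q^\circ(\mu)\subseteq B_2^n$, we have $P(r)=1$ for $r\ge2$. Also $\psi(2^jr)\le4^{-j}(1+j\log4)\psi(r)$. Iterating \eqref{eq:step}, we find that for $r\ge C_5/\sqrt q$,
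\[
\log N\bigl(Z_q^\circ(\mu),rB_2^n\bigr)\le\log P(r)\le C\sum_{j\ge0}\psi(2^jr)\le C\psi(r).
\]
Take $r=t/\sqrt q$ with $t\ge C_5$. As $nt^2/q\ge1$, we get
\begin{equation}\label{eq:half}
\log N\bigl(\sqrt qZ_q^\circ(\mu),tB_2^n\bigr)\le C\frac q{t^2}\log\frac{ent^2}q.
\end{equation}
By \eqref{eq:dual}, applied to $A=\frac t{a\sqrt q}Z_q(\mu)$,
\[
\log N\bigl(\sqrt qB_2^n,tZ_q(\mu)\bigr)\le b\log N\bigl(\sqrt qZ_q^\circ(\mu),(t/a)B_2^n\bigr).
\]
Together with \eqref{eq:half}, this proves \eqref{eq:cov} with $C_0=aC_5$.

For the lower bound, let $1\le t\le\sqrt{q/13}$ and $s=\lfloor q/(13t^2)\rfloor\ge q/(26t^2)$. Consider the $\binom ns$ vectors which have $s$ coordinates equal to $\sqrt{q/s}$ and all others equal to zero. They belong to $\sqrt qB_2^n$, and their mutual $\ell_\infty$-distances are $\sqrt{q/s}>2\sqrt3\,t$. Since $Z_q(\mu_\infty)\subseteq[-\sqrt3,\sqrt3]^n$, no translate of $tZ_q(\mu_\infty)$ contains two of them. Therefore
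\[
\log N\bigl(\sqrt qB_2^n,tZ_q(\mu_\infty)\bigr)\ge s\log\frac ns\ge\frac q{26t^2}\log\frac{13nt^2}q,
\]
which gives \eqref{eq:covlow}.
\end{proof}

\section{Upper bound for $M(Z_q(\mu))$}

\begin{proof}[Proof of Theorem \ref{th:M}]
Since $Z_q^\circ(\mu)\subseteq B_2^n$, Corollary \ref{cor:trunc} with $R=1$ gives
\[
M\bigl(Z_q(\mu)\bigr)\,\E\|G\|_2=\ell\bigl(Z_q^\circ(\mu)\bigr)\le C\sqrt{n/q}+C\sqrt{\log(e+n)}.
\]
It remains to use $\E\|G\|_2\ge c\sqrt n$.
\end{proof}

This bound is also optimal for every $q$. By \eqref{eq:cube}, the body $Z_q(\mu_\infty)$ is contained both in $C\sqrt qB_2^n$ and in $[-\sqrt3,\sqrt3]^n$. The mean norms of these two sets are of order $1/\sqrt q$ and $\sqrt{\log n/n}$ respectively.

\section{Further observations}

\noindent\textbf{1. Exceptional directions.}
For the cube, the factor $\sqrt{k/n}$ in Theorem \ref{th:proj} is caused by vectors that are close to being sparse. For a general measure the obstruction is no larger than the family of $q$-sparse vectors, in the following sense.

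\begin{corollary}\label{cor:lines}
Let $\mu$ be an isotropic log-concave measure on $\R^n$ and let $2\le q\le n$. There is a union $\mathcal L$ of at most $\exp(Cq\log(en/q))$ lines through the origin such that
\[
\left(\int_{\R^n}|\langle x,y\rangle|^q\,d\mu(x)\right)^{1/q}\ge c\sqrt q\;\operatorname{dist}(y,\mathcal L)\qquad\text{for all }y\in\R^n.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{th:cov} with $t=C_0$, we can cover $\sqrt qZ_q^\circ(\mu)$ by the stated number of balls $z_i+C_0B_2^n$. For each $i$ choose a line through $0$ and $z_i$, and let $\mathcal L$ be the union of these lines. If $y\ne0$, the point $\sqrt q\,y/h_{Z_q(\mu)}(y)$ belongs to $\sqrt qZ_q^\circ(\mu)$, so its distance from $\mathcal L$ is at most $C_0$. The claim follows because $\mathcal L$ is invariant under dilations.
\end{proof}

\noindent\textbf{2. Regular entropy.}
For $1\le t\le C_0$, the volumetric estimate $N(C_0A,tA)\le(1+2C_0)^n$, valid for every symmetric convex body $A$, shows that both covering numbers in \eqref{eq:cov} are at most $e^{Cn}$. The function $x\mapsto x\log(en/x)$ increases on $(0,n]$. Hence both are at most $\exp(Cnt^{-2}\log(et))$ for all $t\ge1$ and all $2\le q\le n$. They are therefore $\beta$-regular for every $\beta<2$. In \cite{GSTV} this was obtained for $\beta<2/3$ and $q\le n^{3/7}$, up to a factor $\log q$.

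\medskip\noindent\textbf{3. Norms of sums.}
If $T$ is the dual unit ball of a norm $\|\cdot\|$ on $\R^n$, then $R(T)\le\sqrt{\pi/2}\,\ell(T)$. For $n\ge2$ and $m\ge C\log n$, the last term in \eqref{eq:comp} is thus at most $\ell(T)/2$, and we get
\[
\E\|X_1+\dots+X_m\|\ge c\sqrt m\;\E\|G\|
\]
for every norm and every isotropic log-concave measure. The order $\log n$ cannot be lowered. Indeed, for $\mu_\infty$ and the $\ell_\infty$-norm the left-hand side is at most $\sqrt3\,m$, while the right-hand side is of order $\sqrt{m\log n}$.

\end{document}
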